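\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bp}{\mathbf p}
\newcommand{\hp}{\hat{\mathbf p}}
\newcommand{\bd}{\mathbf d}
\newcommand{\hd}{\hat{\mathbf d}}
\newcommand{\bk}{\overline{\mathbf k}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{\bf\large Sharp criteria for exclusion and coexistence in a reaction-diffusion competition model with edge behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two competing species that live in a chain of $n$ patches and differ only in their movement. Liu and Chen proved that the species whose edge behavior is closer to the ideal free distribution (IFD) strategy wins, provided that it diffuses no faster than its competitor and that both strategies deviate from the IFD strategy in one and the same direction at all interfaces. We remove both restrictions. For any two species with different edge behavior, we give explicit conditions that are necessary and sufficient for exclusion to occur for all patch lengths and all piecewise constant growth rates. We obtain the corresponding criterion for coexistence as well. These criteria cover non-monotone steady states and give the optimal bound on the diffusion rates of the winner. Finally, for strategies on opposite sides of the IFD strategy, the coexistence state is globally asymptotically stable if $n=2$, whereas for every $n\ge3$ there can be more than one stable coexistence state.
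\end{abstract}

\section{Introduction}
Competition between species that differ only in their movement is the basic setting for studying the evolution of dispersal. Under random diffusion in a heterogeneous habitat, the slower species prevails \cite{DHMP,Hastings}. When directed movement is allowed, strategies that produce an ideal free distribution (IFD) cannot be invaded \cite{ALM,CCL}. Competition between two strategies that are not ideal free has been analyzed under monotonicity assumptions in \cite{CCL,GLMP}; see \cite{LXZ,Zhou} for advective habitats and \cite{CLW} for discrete patches.

In a fragmented habitat, individuals also choose between patches when they reach an edge. Interface conditions describing this choice were developed by Ovaskainen and Cornell \cite{OC} and by Maciel and Lutscher \cite{ML}. They lead to the competition model
\begin{equation}\label{model}
\begin{cases}
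(u_i)_t=d_i(u_i)_{xx}+r_iu_i\left(1-\dfrac{u_i+v_i}{k_i}\right),& x\in\Omega_i,\ 1\le i\le n,\\[8pt]
(v_i)_t=\hat d_i(v_i)_{xx}+r_iv_i\left(1-\dfrac{u_i+v_i}{k_i}\right),& x\in\Omega_i,\ 1\le i\le n,\\[6pt]
u_{i+1}=p_iu_i,\quad d_{i+1}(u_{i+1})_x=d_i(u_i)_x,& x=x_i,\ 1\le i<n,\\
v_{i+1}=\hat p_iv_i,\quad \hat d_{i+1}(v_{i+1})_x=\hat d_i(v_i)_x,& x=x_i,\ 1\le i<n,\\
u_x=v_x=0,& x=0,L.
\end{cases}
\end{equation}
The patches are $\Omega_i=(x_{i-1},x_i)$ with $0=x_0<\dots<x_n=L$, and all parameters are positive. The vectors $\bd=(d_i)$ and $\hd=(\hat d_i)$ contain the diffusion rates, and $\bp=(p_i)$ and $\hp=(\hat p_i)$ describe the edge behavior. Put $\overline k_i=k_{i+1}/k_i$ and $\bk=(\overline k_i)$. We write $\ge$ and $\gg$ for weak and strict inequality in every component.

For $n=2$, Maciel et al.\ \cite{MCCL} identified $\bk$ as an IFD strategy and proved that it is evolutionarily stable. Liu and Chen \cite[Theorem 3.6]{LC} treated two strategies different from $\bk$, for any $n$. They proved that $v$ excludes $u$ if
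\begin{equation}\label{LCcond}
\hd\le\bd\quad\text{and either}\quad \bp\gg\hp\gg\bk\quad\text{or}\quad\bk\gg\hp\gg\bp,
\end{equation}
and that a stable positive steady state exists if $\bp\gg\bk\gg\hp$ or $\hp\gg\bk\gg\bp$. Their orderings make the single-species steady states monotone, and they left the non-monotone case open.

The hypotheses of this theorem involve neither the lengths of the patches nor the growth rates. We ask for the exact range of movement parameters in which the outcome is independent of these data. With $k_i,\bp,\hp,\bd,\hd$ fixed, a \emph{landscape} is a choice of the patch lengths and of a positive step function $r(x)$ as growth rate. It is \emph{uniform} if $r$ is constant in each patch, as in \eqref{model}. A general landscape is again an instance of \eqref{model}: one inserts an interface with $p=\hat p=1$ at each additional jump of $r$.

Choose positive numbers $A_i,B_i$ with
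\begin{equation}\label{AB}
A_i/A_{i+1}=p_i/\overline k_i,\qquad B_i/B_{i+1}=\hat p_i/\overline k_i .
\end{equation}
Thus $A_i/A_l$ is the deviation of $u$ from the IFD strategy, accumulated between patches $i$ and $l$. For $\bp\ne\hp$ we prove the following.
\begin{enumerate}
\item[(i)] Species $v$ excludes $u$ in every landscape if and only if $B_i/B_l$ lies between $1$ and $A_i/A_l$ for all $i,l$, and
\[
\hat d_j\,\frac{|B_i-B_l|}{B_j}\le d_j\,\frac{|A_i-A_l|}{A_j}\qquad\text{for all } i\le j\le l .
\]
If $\hd\le\bd$, the same equivalence holds for uniform landscapes.
\item[(ii)] If neither strategy is $\bk$ and $(A_i-A_l)(B_i-B_l)\le0$ for all $i,l$, then the species coexist in every landscape. Apart from an explicit equality case, this condition is also necessary.
\item[(iii)] If $\bp\gg\bk\gg\hp$, the positive steady state is unique and globally asymptotically stable for $n=2$. For each $n\ge3$, there are examples with at least two stable positive steady states.
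\end{enumerate}
The precise statements are Theorems \ref{main} and \ref{unique}. Under the orderings in \eqref{LCcond}, statement (i) allows the winner to diffuse strictly faster in every patch. Without these orderings, it shows that a mutant closer to the IFD strategy need not be able to invade, even when $\hd=\bd$; see Corollary \ref{ray}.

In place of the monotonicity argument and the induction on $n$ used in \cite{LC}, we follow the curve traced by the fluxes of the two species. On a suitable arc of this curve, two rescaled densities satisfy differential inequalities that reduce the problem to a comparison of two patches. The Wronskian that appears in this argument also underlies the integral identities of \cite{LC,LXZ,Zhou}.

Sect.\ 2 contains the invasion analysis and Sect.\ 3 the global dynamics. Appendix A collects the tools from monotone dynamical systems, and Appendix B constructs the example in (iii). Throughout, a prime denotes $\partial_x$, and $\langle i,l\rangle$ is the set of integers between $i$ and $l$, both included.

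\section{Local dynamics and invasion analysis}
Set
\[
P_i=\frac{k_i}{A_i},\quad Q_i=\frac{k_i}{B_i},\quad a_i=d_iP_i,\quad b_i=\hat d_iQ_i,\quad
q_i=\frac{B_i}{A_i},\quad c_i=\frac{a_i}{b_i}=\frac{d_i}{\hat d_i}\,q_i .
\]
We regard these sequences as step functions of $x$. Note that $\bp=\bk$ exactly when $A$ is constant, and $\bp=\hp$ exactly when $q$ is constant. Since $P_{i+1}=p_iP_i$ and $Q_{i+1}=\hat p_iQ_i$, the substitution $u=PU$, $v=QV$ turns \eqref{model} into
\begin{equation}\label{UV}
PU_t=(aU')'+PUg,\qquad QV_t=(bV')'+QVg,\qquad g=r\Big(1-\frac UA-\frac VB\Big).
\end{equation}
Here $U,V,aU',bV'$ are continuous, and $U'=V'=0$ at $0$ and $L$. These interface and boundary conditions are understood in all equations of this form.

Let $(U^*,0)$ and $(0,V^*)$ be the semi-trivial steady states, and put $g^*=r(1-U^*/A)$. The principal eigenvalue of $(b\phi')'+Qg^*\phi=\lambda Q\phi$ is
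\begin{equation}\label{ray1}
\lambda_1=\max_{0\ne\phi\in H^1(0,L)}\frac{\int_0^L(Qg^*\phi^2-b\phi'^2)}{\int_0^LQ\phi^2}.
\end{equation}
By \cite[Lemma 2.1]{LC}, $(U^*,0)$ is unstable if $\lambda_1>0$ and asymptotically stable if $\lambda_1<0$. Let $\hat\lambda_1$ be the corresponding eigenvalue for $(0,V^*)$. We shall use two conditions, each required for all $i,l$:
\begin{enumerate}
\item[(H1)] If $A_i>A_l$, then $q_i\le q_l$ and $B_i-B_l\le c_j(A_i-A_l)$ for all $j\in\langle i,l\rangle$.
\item[(H2)] If $B_i>B_l$, then $A_i>A_l$.
\end{enumerate}
Both are preserved when the habitat is reflected or a patch is subdivided. In proving their consequences, we may therefore assume that the landscape is uniform.

To treat the cases of a zero eigenvalue and of a positive steady state together, we consider, for $\omega\in\{0,1\}$,
\begin{equation}\label{omega}
(aU')'+PUg=0,\quad (bV')'+QVg=0,\quad g=r(1-s),\quad s=\frac UA+\omega\frac VB .
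\end{equation}
For a positive solution, define
\[
J=-aU',\qquad K=-bV',\qquad W=uK-vJ,\qquad M=J+\omega K .
\]
The fluxes $J,K$ are continuous, vanish at $0$ and $L$, and satisfy $J'=ug$ and $K'=vg$.

\begin{lemma}\label{ident}
On an interval where $J,K>0$, the functions $X=UM/J$ and $Y=VM/K$ are continuous. Within each patch, $s$ is strictly decreasing on this interval, and
\begin{gather}
s=\frac JM\,\frac XA+\frac{\omega K}M\,\frac YB,\qquad W=\frac{kJK}{M}\Big(\frac XA-\frac YB\Big),\label{convex}\\
X'=-\frac Ma-\omega\frac{UgW}{J^2},\qquad Y'=-\frac Mb+\frac{VgW}{K^2},\label{XY}\\
W'=\Big(\frac1{\hat d}-\frac1d\Big)JK.\label{W}
\end{gather}
\end{lemma}
\begin{proof}
Both $U$ and $V$ are strictly decreasing, which gives the assertion on $s$. The identities \eqref{convex} follow from $u=kU/A$ and $v=kV/B$. The identities \eqref{XY} follow from $(K/J)'=-gW/J^2$ and $(J/K)'=gW/K^2$. Finally, \eqref{W} follows from $u'=-J/d$, $v'=-K/\hat d$ and $uK'=vJ'$.
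\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Suppose that $\bp\ne\hp$ and that {\rm(H1)} holds. Then \eqref{omega} has no positive solution in either of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\omega=0$ and $\bp\ne\bk$;
\item[{\rm(ii)}] $\omega=1$ and {\rm(H2)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(U,V)$ is a positive solution. Put $s_m(x)=U(x)/A_m+\omega V(x)/B_m$, so that $s=s_m$ in $\Omega_m$. In both cases, for any $x$,
\begin{equation}\label{imply}
s_m(x)<s_{m'}(x)\ \Longrightarrow\ A_m>A_{m'}\ \Longrightarrow\ q_m\le q_{m'} .
\end{equation}

Let $x\in\overline\Omega_m$ be a common zero of $J$ and $K$. If $s_m(x)=1$, uniqueness for ordinary differential equations shows that $U,V$ are constant in $\Omega_m$. Otherwise $J'$ and $K'$ are nonzero and of the same sign at $x$, so the zero is isolated in $\overline\Omega_m$. Hence the open set $\{(J,K)\ne(0,0)\}$ has finitely many components. As $x$ tends to an endpoint of a component from inside, we have
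\begin{equation}\label{ends}
JK>0,\qquad \lim s\ne1,\qquad \lim K/J=\lim v/u .
\end{equation}

\emph{Claim 1:} After a reflection if necessary, any given component contains an interval $(y,z)$ on which $J,K>0$ and for which $J(y)=K(z)=0$.

\noindent\emph{Proof of Claim:} Let the component be $(y_0,z_0)$. Let $z$ be the first point of $(y_0,z_0]$ at which $K\le0\le J$, and let $y$ be the last point of $[y_0,z)$ at which $J\le0\le K$. These points exist, because $JK>0$ near both ends of the component and the two conditions cannot hold together inside it. On $(y,z)$ we have $JK>0$. The reflection $x\mapsto L-x$ changes the signs of $J$ and $K$ and exchanges the endpoints, so it preserves the conditions at the left and right ends. We may thus assume $J,K>0$, and the claim follows by continuity.

\emph{Claim 2:} The interval $(y,z)$ is the whole component, and $q$ is constant on it. Moreover, there are patches $\Omega_i,\Omega_l$ meeting it such that $s_i<1<s_l$ on $[y,z]$.

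\noindent\emph{Proof of Claim:} Remove the interfaces from $(y,z)$ and consider the subsets
\[
\mathcal S=\{s<1,\ W>0\},\qquad \mathcal T=\{s>1,\ W<0\}.
\]
By Lemma \ref{ident}, $s$ and $W$ are monotone in each patch, so these sets are finite unions of open intervals. Their union is $\{gW>0\}$. Define
\[
\eta=\inf\mathcal T,\qquad \xi=\sup\big(\mathcal S\cap(y,\eta)\big),
\]
with $\eta=z$, respectively $\xi=y$, if the set in question is empty. Then $\xi\le\eta$, and $gW\le0$ on $(\xi,\eta)$.

Since $J(y)=0$ and $J'=ug$, we have $s<1$ just to the right of $y$. Likewise $s>1$ just to the left of $z$. Hence $\eta>y$ and $\xi<z$. If $K(y)>0$, then $W>0$ near $y$, and so $\xi>y$. Thus $\xi=y$ implies $J(y)=K(y)=0$. In the same way, $\eta=z$ implies $J(z)=K(z)=0$.

Let $\Omega_i$ be the patch just to the left of $\xi$ if $\xi>y$, and just to the right of $y$ if $\xi=y$. Let $\Omega_l$ be the patch just to the right of $\eta$ if $\eta<z$, and just to the left of $z$ if $\eta=z$. Put $\sigma_-=s_i(\xi)$ and $\sigma_+=s_l(\eta)$. We assert that
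\begin{equation}\label{bdry}
\sigma_-<1<\sigma_+,\qquad
\frac{Y(\xi)}{B_i}\le\sigma_-\le\frac{X(\xi)}{A_i},\qquad
\frac{X(\eta)}{A_l}\le\sigma_+\le\frac{Y(\eta)}{B_l}.
\end{equation}
If $\xi>y$, the points just to the left of $\xi$ lie in $\mathcal S$. Then $\sigma_-<1$ because $s$ decreases, and the two bounds at $\xi$ follow from \eqref{convex}. If $\xi=y$, then \eqref{ends} gives $\sigma_-<1$ and shows that $(X,Y)$ extends continuously to $y$ with value $\sigma_-(A_i,B_i)$. The argument at $\eta$ is the same.

Let $c=\min_{j\in\langle i,l\rangle}c_j$ and $N=\int_\xi^\eta M/a\ge0$. Integrating \eqref{XY} and using \eqref{bdry}, we obtain
\begin{align}
\sigma_-A_i-\sigma_+A_l&\le X(\xi)-X(\eta)\le N,\label{inA}\\
\sigma_-B_i-\sigma_+B_l&\ge Y(\xi)-Y(\eta)\ge\int_\xi^\eta\frac Mb\ge cN.\label{inB}
\end{align}
These inequalities force $A_i>A_l$. Indeed, for $\omega=0$ we have $X=U$, and \eqref{inA} is an equality. For $\omega=1$, \eqref{inB} gives $B_i>B_l$, and (H2) applies. So (H1) holds for the pair $(i,l)$, and with \eqref{inB} it yields
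\[
1<\sigma_+/\sigma_-\le B_i/B_l\le A_i/A_l .
\]
Consider the affine function $\Lambda(\tau)=(B_i-\tau B_l)-c(A_i-\tau A_l)$. By (H1),
\[
\Lambda(1)\le0,\qquad \Lambda(A_i/A_l)=A_i(q_i-q_l)\le0,
\]
whereas $\Lambda(\sigma_+/\sigma_-)\ge0$ by \eqref{inA} and \eqref{inB}. It follows that $q_i=q_l$. Then $\Lambda(1)\le0$ reads $c\ge q_i$, and hence
\[
cN\le\sigma_-B_i-\sigma_+B_l=q_i(\sigma_-A_i-\sigma_+A_l)\le q_iN\le cN .
\]
Thus equality holds throughout \eqref{inB}. This means that
\[
Y(\xi)=\sigma_-B_i,\qquad Y(\eta)=\sigma_+B_l,\qquad gW=0\ \text{ on }(\xi,\eta).
\]
Also, $c\ge q_i=q_l$ gives $\hat d_i\le d_i$ and $\hat d_l\le d_l$.

Suppose that $\xi>y$. By \eqref{convex}, $X(\xi)=\sigma_-A_i$ and $W(\xi^-)=0$. By \eqref{W}, $W$ is nondecreasing in $\Omega_i\cap(y,z)$. So $W\le0$ just to the left of $\xi$, contrary to the definition of $\xi$. Similarly, $\eta<z$ would give $W\ge0$ just to the right of $\eta$, contrary to the definition of $\eta$. Therefore $(\xi,\eta)=(y,z)$. Both fluxes then vanish at $y$ and at $z$, so $(y,z)$ is the whole component.

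Since $g$ has finitely many zeros in $(y,z)$, we have $W=0$ there. By \eqref{convex}, the step function $q$ coincides with the continuous function $Y/X$, and hence is constant. Finally, $U$ and $V$ decrease, so $s_i\le\sigma_-<1<\sigma_+\le s_l$ on $[y,z]$. This proves Claim 2.

We now compare different components. On a gap next to a component, $U$ and $V$ are constant, and $s_m=1$ for every patch $\Omega_m$ in the gap. If $i,l$ are the indices of the component, \eqref{imply} gives $q_i\le q_m\le q_l=q_i$. If $i',l'$ are the indices of the next component, then $s_i<1<s_{l'}$ and $s_{i'}<1<s_l$ on the gap between them, which may be a single point. By \eqref{imply}, $q_i\le q_{l'}=q_{i'}\le q_l=q_i$. So if there is at least one component, $q$ is constant on $(0,L)$, contradicting $\bp\ne\hp$.

If there is no component, then $U,V$ are constant and $s_m=1$ for all $m$. In case (i), $A$ is then constant, which is excluded. In case (ii), $A_m>A_{m'}$ would imply $B_m\ge B_{m'}$ by (H2), and hence $s_m<s_{m'}$. So $A$ is constant, and by (H2) so is $B$. This again contradicts $\bp\ne\hp$.
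\end{proof}

For the converse we concentrate the growth in two patches $\Omega_i,\Omega_l$ with $i\ne l$. For $R,\ep>0$, we use two families of landscapes.
\begin{enumerate}
\item[(a)] All patches have length $\ep$.
\item[(b)] One patch $\Omega_j$ with $j\in\langle i,l\rangle$ has length $1$, and all others have length $\ep$. If $j=i$ or $j=l$, we first split that patch in two and relabel, so that $\Omega_j$ lies strictly between $\Omega_i$ and $\Omega_l$.
\end{enumerate}
In both families, $r_m=R/(k_m\ep)$ for $m=i,l$, and $r_m=\ep$ otherwise. These landscapes are uniform unless a patch has been split.

Fix $R$ and let $\ep\to0$ along a sequence. Suppose that $|g|\le Cr$, and that $Z>0$ solves $(aZ')'+PZg=0$ with $\max Z=1$. Then $\int|g|$ and $Z'$ are bounded. Along a subsequence, $Z$ tends uniformly to constants $Z_1$ on $\Omega_i$ and $Z_2$ on $\Omega_l$, and
\[
\int_{\Omega_i}kg\to G_1,\qquad \int_{\Omega_l}kg\to G_2 .
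\]
Integration of the equation gives
\begin{equation}\label{limit}
\Phi:=\frac{G_1Z_1}{A_i}=-\frac{G_2Z_2}{A_l},\qquad
\begin{cases}Z_1=Z_2&\text{in family (a)},\\ \Phi=a_j(Z_1-Z_2)&\text{in family (b)}.\end{cases}
\end{equation}
In family (b) the limit of $Z$ on $\Omega_j$ is affine. Hence $\max\{Z_1,Z_2\}=1$ in both families, and \eqref{limit} shows that $Z_1,Z_2>0$. The same statements hold with $b,Q,B$ in place of $a,P,A$.

\begin{lemma}\label{conc}
Suppose that $A_i>A_l$.
\begin{enumerate}
\item[{\rm(i)}] If $q_i\ne q_l$, then $\lambda_1$ has the sign of $q_l-q_i$ in family {\rm(a)}, for fixed $R$ and small $\ep$.
\item[{\rm(ii)}] If $B_i-B_l>c_j(A_i-A_l)$, then $\lambda_1<0$ in family {\rm(b)}, for a large fixed $R$ and small $\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the maximum principle, $\min A\le U^*\le\max A$. Along a subsequence of any sequence $\ep\to0$, the limiting values $U_1,U_2$ of $U^*$ satisfy \eqref{limit} with
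\[
G_1=R(1-U_1/A_i),\qquad G_2=R(1-U_2/A_l).
\]
We have $\Phi>0$, since otherwise $A_i\le U_1\le U_2\le A_l$. In family (a),
\[
\int_0^LQg^*\to\frac{\Phi}{U_1}\Big(\frac1{q_i}-\frac1{q_l}\Big).
\]
If $q_i<q_l$, the test function $\phi=1$ in \eqref{ray1} therefore gives $\lambda_1>0$ for small $\ep$.

For the remaining assertions, suppose that $\lambda_1\ge0$ along a sequence $\ep\to0$. Let $\phi$ be the positive eigenfunction with $\max\phi=1$. Then $\int b\phi'^2\le\int Qg^*\phi^2\le C$, so the functions $\phi$ are uniformly H\"older continuous. Let $\phi_1,\phi_2$ be their subsequential limits on $\Omega_i,\Omega_l$. Then
\begin{equation}\label{form}
\limsup\int_0^Lb\phi'^2\le\frac{\Phi\phi_1^2}{q_iU_1}-\frac{\Phi\phi_2^2}{q_lU_2}.
\end{equation}
In family (a), $\phi_1=\phi_2=1$ and $U_1=U_2$, so $q_i\le q_l$. This proves (i).

In family (b), $\phi_1>0$, since otherwise \eqref{form} would give $\phi\to0$ uniformly. The left side of \eqref{form} is at least $b_j(\phi_1-\phi_2)^2$. By the Cauchy--Schwarz inequality,
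\[
\phi_1^2\le\Big(\frac1{b_j}+\frac{q_lU_2}{\Phi}\Big)\Big(b_j(\phi_1-\phi_2)^2+\frac{\Phi\phi_2^2}{q_lU_2}\Big)
\le\Big(\frac1{b_j}+\frac{q_lU_2}{\Phi}\Big)\frac{\Phi\phi_1^2}{q_iU_1}.
\]
Thus $q_iU_1-q_lU_2\le c_j(U_1-U_2)$. By \eqref{limit}, $G_1$ and $G_2$ are bounded independently of $R$. Hence $U_1=A_i+O(1/R)$ and $U_2=A_l+O(1/R)$. For large $R$ this contradicts the hypothesis of (ii).
\end{proof}

We can now characterize invasion.

\begin{theorem}\label{invasion}
Suppose that $\bp\ne\hp$ and $\bp\ne\bk$. If {\rm(H1)} holds, then $\lambda_1>0$ in every landscape. If {\rm(H1)} fails, then $\lambda_1<0$ in some landscape, which can be chosen uniform when $\hd\le\bd$.
\end{theorem}
\begin{proof}
Assume (H1). Since $A$ is not constant, $g^*\not\equiv0$. Since $\int PU^*g^*=0$, the function $g^*$ is positive somewhere. Replace $\hd$ by $\tau\hd$ with $0<\tau\le1$; this preserves (H1). By \eqref{ray1}, $\lambda_1$ is continuous in $\tau$ and positive for small $\tau$. By Lemma \ref{key}(i), it never vanishes. Hence it is positive at $\tau=1$.

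If (H1) fails for a pair with $A_i>A_l$ and $q_i>q_l$, apply Lemma \ref{conc}(i). Otherwise it fails for a pair with $A_i>A_l$, $q_i\le q_l$ and $B_i-B_l>c_j(A_i-A_l)$, and Lemma \ref{conc}(ii) applies. In this case $B_i-B_l\le q_i(A_i-A_l)$, so $c_j<q_i\le q_l$. If $\hd\le\bd$, then $c_j\ge q_j$. Thus $j\ne i,l$, and no patch has to be split.
\end{proof}

\section{Global dynamics}
We first examine when positive steady states are absent, and then combine this with Theorem \ref{invasion}. Global asymptotic stability refers to nonnegative initial data in which neither component vanishes identically.

\subsection{Nonexistence of positive steady state}
Lemma \ref{key}(ii) rules out positive steady states in all landscapes when $\bp\ne\hp$ and (H1), (H2) hold. The following result rules them out in suitable landscapes under a condition on a single pair of patches.

\begin{lemma}\label{nosteady}
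Suppose that $A_i>A_l$ and $B_i>B_l$. For fixed $R$ and small $\ep$, there is no positive steady state in family {\rm(a)} if $q_i\ne q_l$, and there is none in family {\rm(b)} if $q_i=q_l\ne c_j$.
\end{lemma}
\begin{proof}
Suppose that positive steady states $(U,V)$ exist along a sequence $\ep\to0$. The maximum principle gives $U\le\max A$ and $V\le\max B$, so $|g|\le Cr$. Apply \eqref{limit} to $U/\max U$ and to $V/\max V$, with limiting values $Z_1,Z_2$ and $\tilde Z_1,\tilde Z_2$. The numbers $G_1,G_2$ are the same for both.

If $G_1=0$, then $G_2=0$, and a subsequence of $(U,V)$ tends to a constant pair $(\overline U,\overline V)$. This pair satisfies $\overline U/A_m+\overline V/B_m=1$ for $m=i,l$, which is impossible because $A_i>A_l$ and $B_i>B_l$.

So $G_1\ne0$. Computing $G_2/G_1$ from each species gives $q_iZ_1/Z_2=q_l\tilde Z_1/\tilde Z_2$. In family (a) this says $q_i=q_l$, a contradiction. In family (b) it says $Z_2/Z_1=\tilde Z_2/\tilde Z_1$. Then
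\[
0\ne G_1=a_jA_i(1-Z_2/Z_1)=b_jB_i(1-Z_2/Z_1),
\]
so $c_j=q_i$, again a contradiction.
\end{proof}

\subsection{Main result}
With the convention $\min\emptyset=\infty$, define
\begin{equation}\label{Theta}
\Theta_j=\frac{B_j}{A_j}\min\left\{\frac{|A_i-A_l|}{|B_i-B_l|}:\ i\le j\le l,\ B_i\ne B_l\right\}.
\end{equation}
These numbers depend only on $\bp$, $\hp$ and $\bk$.

\begin{theorem}\label{main}
Suppose that $\bp\ne\hp$.
\begin{enumerate}
\item[{\rm(i)}] The steady state $(0,V^*)$ is globally asymptotically stable in every landscape if and only if
\begin{gather}
\min\Big\{1,\frac{A_i}{A_l}\Big\}\le\frac{B_i}{B_l}\le\max\Big\{1,\frac{A_i}{A_l}\Big\}\quad\text{for all }i,l,\label{O}\\
\hat d_j\le\Theta_jd_j\quad\text{for all }j.\label{D}
\end{gather}
If $\hd\le\bd$, this equivalence remains true when only uniform landscapes are allowed.
\item[{\rm(ii)}] Suppose also that $\bp\ne\bk$ and $\hp\ne\bk$. There is a stable positive steady state in every landscape if and only if each pair $i,l$ satisfies
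\begin{equation}\label{C}
(A_i-A_l)(B_i-B_l)\le0\qquad\text{or}\qquad q_i=q_l=c_j\ \text{ for all }j\in\langle i,l\rangle .
\end{equation}
In this case both semi-trivial steady states are unstable in every landscape.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Condition \eqref{O} is equivalent to (H2) together with the inequalities $q_i\le q_l$ in (H1). Given \eqref{O}, condition \eqref{D} is equivalent to the remaining inequalities in (H1). So we must show that (H1) and (H2) together are necessary and sufficient.

If both hold, then $\bp\ne\bk$, for otherwise (H2) would give $\hp=\bk=\bp$. Theorem \ref{invasion} gives $\lambda_1>0$, and Lemma \ref{key}(ii) excludes positive steady states. Lemma \ref{mono}(i) yields the global stability.

If (H1) fails, then $(U^*,0)$ is asymptotically stable in some landscape, by Theorem \ref{invasion}. This landscape can be chosen uniform when $\hd\le\bd$. If (H2) fails, there is a pair with $B_i>B_l$ and $A_i\le A_l$, so that $q_i>q_l$. Lemma \ref{conc}(i), with the species exchanged, gives a uniform landscape in which $\hat\lambda_1>0$. In neither case is $(0,V^*)$ globally asymptotically stable.

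(ii) Condition \eqref{C} implies (H1). It is unchanged when the species are exchanged, since this replaces $q,c$ by $1/q,1/c$. Theorem \ref{invasion} therefore gives $\lambda_1>0$ and $\hat\lambda_1>0$, and Lemma \ref{mono}(ii) applies. If \eqref{C} fails for some pair, Lemma \ref{nosteady} gives a landscape without positive steady states.
\end{proof}

Exchanging the species in (i) gives the criterion for $u$ to win. For $\hp=\bk$, condition \eqref{O} holds and $\Theta_j=\infty$, so the IFD strategy wins for all diffusion rates, in agreement with \cite{MCCL}. The coexistence result of \cite{LC} is the case of (ii) in which $A$ and $B$ are strictly monotone in opposite directions. Their exclusion result is contained in the next corollary.

\begin{corollary}\label{monotone}
Suppose that $\bp\ne\hp$, and that $\bp\ge\hp\ge\bk$ or $\bk\ge\hp\ge\bp$. Then $v$ excludes $u$ in every landscape if and only if $\hat d_j\le\Theta_jd_j$ for all $j$, where
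\[
\Theta_j=\min_{m:\,B_m\ne B_j}\frac{A_m/A_j-1}{B_m/B_j-1}\ge1 .
\]
Under the strict orderings in \eqref{LCcond}, $\Theta_j>1$ for every $j$.
\end{corollary}
\begin{proof}
Multiplying the relations \eqref{AB} gives \eqref{O}, with strict inequalities for $i\ne l$ under the strict orderings. Since $A$ and $B$ are monotone, the differences in \eqref{Theta} split additively at $j$. Hence the minimum, when it is finite, is attained with $i=j$ or $l=j$. This gives the formula, and \eqref{O} gives the lower bounds.
\end{proof}

For two patches and $\hat p_1\ne\overline k_1$, the thresholds are
\[
\Theta_1=\frac{\hat p_1}{p_1}\cdot\frac{p_1-\overline k_1}{\hat p_1-\overline k_1},\qquad
\Theta_2=\frac{p_1-\overline k_1}{\hat p_1-\overline k_1}.
\]
Both tend to infinity as $\hat p_1$ approaches the IFD strategy.

We next let the resident's strategy be arbitrary, and move the mutant's strategy toward $\bk$ on a logarithmic scale.

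\begin{corollary}\label{ray}
Suppose that $\bp\ne\bk$ and $\hd=\bd$, and let $\hat p_i=\overline k_i(p_i/\overline k_i)^\theta$. Then $v$ excludes $u$ in every uniform landscape, for every $\theta\in(0,1)$, if and only if
\begin{equation}\label{log}
\ln A_j\le\frac{A_i\ln A_i-A_l\ln A_l}{A_i-A_l}\qquad\text{whenever } i<j<l\text{ and }A_i\ne A_l .
\end{equation}
This holds if no $A_j$ exceeds both an earlier and a later term. It also holds if $\max A\le\mathrm e\min A$, and for $n\ge3$ the constant $\mathrm e=2.718\ldots$ cannot be increased. If \eqref{log} fails, then for each $\theta<1$ close to $1$ there is a uniform landscape in which $(U^*,0)$ is asymptotically stable.
\end{corollary}
\begin{proof}
We may take $B_i=A_i^\theta$. Then \eqref{O} holds, and it implies the inequalities in (H1) with $j=i$ or $j=l$. Let $A_i>A_l$, let $j$ lie strictly between $i$ and $l$, and put $F(\theta)=\ln(A_i^\theta-A_l^\theta)$. The remaining inequality in (H1) is
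\[
\ln A_j\le\frac{F(1)-F(\theta)}{1-\theta}.
\]
Since $F$ is concave, the right side decreases to $F'(1)$ as $\theta\uparrow1$, and $F'(1)$ is the right side of \eqref{log}. The equivalence and the last assertion now follow from Theorems \ref{main} and \ref{invasion}.

We have $F'(1)>\ln A_i$. Moreover, $F'(1)$ is the mean of $1+\ln\rho$ over $\rho\in[A_l,A_i]$, so it exceeds $1+\ln A_l$ and tends to this value as $A_i\downarrow A_l$. This proves the two sufficient conditions and the optimality of $\mathrm e$.
\end{proof}

It remains to ask whether the coexistence state is unique. The positive answer for $n=2$ uses the known argument for an ideal free pair \cite{ALM,BK,GLMP}, that is, two species whose densities add up to the carrying capacity.

\begin{theorem}\label{unique}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] If $n=2$ and $(p_1-\overline k_1)(\hat p_1-\overline k_1)<0$, then in every landscape the positive steady state is unique and globally asymptotically stable.
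\item[{\rm(ii)}] For every $n\ge3$, there are parameters with $\bp\gg\bk\gg\hp$ and a uniform landscape for which \eqref{model} has at least two stable positive steady states.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is proved in Appendix B. In (i), the equations $U_0/A_m+V_0/B_m=1$, $m=1,2$, have a unique solution, given by
\[
P_1U_0=\frac{k_2-\hat p_1k_1}{p_1-\hat p_1}>0,\qquad Q_1V_0=\frac{p_1k_1-k_2}{p_1-\hat p_1}>0 .
\]
This is a steady state. Let $(U,V)$ be any positive steady state. Multiply its equations by $1-U_0/U$ and $1-V_0/V$, integrate and add. The result is
\[
\int_0^L\Big(\frac{aU_0U'^2}{U^2}+\frac{bV_0V'^2}{V^2}+rk\Big(1-\frac UA-\frac VB\Big)^2\Big)=0 .
\]
Hence $(U,V)=(U_0,V_0)$. Theorem \ref{main}(ii) and Lemma \ref{mono}(ii) finish the proof.
\end{proof}

Table \ref{tab} summarizes the classification.

\begin{table}[ht]
\centering
\caption{Outcome of competition for $\bp\ne\hp$.}\label{tab}
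\vspace{5pt}
\begin{tabular}{ll}
\toprule
Condition on the movement parameters & Outcome\\
\midrule
\eqref{O} and \eqref{D} & $v$ wins in every landscape\\
the same, with the species exchanged & $u$ wins in every landscape\\
\eqref{C}, with $\bp\ne\bk$ and $\hp\ne\bk$ & coexistence in every landscape\\
none of the above & none of these holds in every landscape\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
The two conditions for exclusion have simple meanings. Condition \eqref{O} requires the winner to be at least as close to the IFD strategy, and on the same side of it, over every stretch of consecutive interfaces. Condition \eqref{D} can be written as $b_j|B_i-B_l|\le a_j|A_i-A_l|$ for $i\le j\le l$. If either species alone were held at carrying capacity in patches $i$ and $l$, these two quantities would be proportional to its flux through a corridor of habitat $j$ joining them. The winner must have the smaller flux. The comparison $\hd\le\bd$ is in general neither necessary nor, given \eqref{O}, sufficient for this.

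The criteria apply in particular to the non-monotone example of \cite[Proposition A.3]{LC}, where $n=3$, $k_1=k_3$ and $p_1p_2=1$. There $A_1=A_3$. By Theorem \ref{main}, a mutant with $\hd\le\bd$ wins if $\hat p_1\hat p_2=1$ and $\hat p_1$ lies strictly between $\overline k_1$ and $p_1$. On the other hand, Corollary \ref{ray} shows that a sufficiently avoided middle patch can protect a resident against mutants closer to the IFD strategy. This is consistent with the findings of Gejji et al.\ \cite{GLMP} for non-monotone resources in a continuous habitat.

One question remains open. To prove that the inequalities in (H1) with $j=i$ or $j=l$ are necessary, we let $r$ take two values in patch $j$. If only uniform landscapes are allowed and $\hat d_j>d_j$ for some $j$, our conditions are still sufficient for exclusion, and all the other inequalities are still necessary. We have not determined the optimal replacement for these endpoint inequalities in that smaller class.

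\appendix
\section{Monotone dynamics}
Write $(U_1,V_1)\succeq(U_2,V_2)$ if $U_1\ge U_2$ and $V_1\le V_2$. A nonnegative pair satisfying the interface and boundary conditions is a \emph{super-equilibrium} if
\[
(aU')'+PUg\le0\le(bV')'+QVg .
\]
It is a \emph{sub-equilibrium} if both inequalities are reversed, and it is \emph{strict} if it is not a steady state.

By \cite[Appendices A--C]{LC}, each species alone has a unique positive steady state, and \eqref{model} generates an order compact semiflow that preserves $\succeq$, strongly so on positive pairs. We use two standard facts about such semiflows \cite{DH,Hess}. First, a bounded orbit starting at a super-equilibrium (sub-equilibrium) decreases (increases) to a steady state. Second, the order interval between a positive strict sub-equilibrium and a larger positive strict super-equilibrium contains a stable steady state. The next lemma is also standard \cite{Hess,HSW}; we include the proof because Appendix B uses its barriers.

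\begin{lemma}\label{mono}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] If $\lambda_1>0$ and there is no positive steady state, then $(0,V^*)$ is globally asymptotically stable.
\item[{\rm(ii)}] If $\lambda_1,\hat\lambda_1>0$, there is a stable positive steady state. If it is the only positive steady state, it is globally asymptotically stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi,\hat\phi>0$ be the eigenfunctions for $\lambda_1,\hat\lambda_1$. If $\lambda_1>0$, substitution shows that
\[
\Sigma^+=\big((1+\delta)U^*,\ep\phi\big)
\]
is a strict super-equilibrium for all small $\delta,\ep>0$. Similarly, $\Sigma^-=(\ep\hat\phi,(1+\delta)V^*)$ is a strict sub-equilibrium if $\hat\lambda_1>0$. Comparison with the single-species equations shows that every positive solution eventually satisfies $U<(1+\delta)U^*$ and $V<(1+\delta)V^*$.

In (i), every such solution therefore enters the order interval between $(0,(1+\delta)V^*)$ and $\Sigma^+$, for some small $\ep$. The orbits of both endpoints converge to $(0,V^*)$. This interval is a neighborhood of $(0,V^*)$ among nonnegative pairs, and it is attracted uniformly, so $(0,V^*)$ is also stable. In (ii), every positive solution enters the interval between $\Sigma^-$ and $\Sigma^+$, for some small $\ep$. Both assertions then follow from the facts recalled above.
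\end{proof}

\section{Multiple coexistence states}
We prove Theorem \ref{unique}(ii) by letting $u$ diffuse fast, so that $U$ is close to a constant $\gamma$. Let $V_\gamma$ be the positive solution of
\[
(bV')'+QVg_\gamma=0,\qquad g_\gamma=r(1-\gamma/A-V/B),
\]
whenever the zero solution of this logistic equation is linearly unstable. It is then unique and depends continuously on $\gamma$, $A$ and $B$. Put $H(\gamma)=\int_0^LPg_\gamma$, evaluated at $V=V_\gamma$.

\begin{lemma}\label{fast}
Suppose that $\bp\gg\bk\gg\hp$, and that $H(\gamma_1)<0<H(\gamma_2)$ for some $0<\gamma_1<\gamma_2$. If $d_1=\dots=d_n=D$ is large, there are at least two stable positive steady states.
\end{lemma}
\begin{proof}
For $\gamma\in\{\gamma_1,\gamma_2\}$, let $\zeta$ solve
\[
(P\zeta')'=\gamma\big(H(\gamma)/L-Pg_\gamma\big).
\]
This is possible because the right side has integral zero. Consider the pair $(U,V)=(\gamma+\zeta/D,\,V_{\tilde\gamma})$. As $D\to\infty$ and $\tilde\gamma\to\gamma$,
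\[
(aU')'+PUg\to\gamma H(\gamma)/L\ \text{ uniformly},\qquad (bV')'+QVg=QVr(\tilde\gamma-U)/A .
\]
For $\gamma=\gamma_2$, choose $\tilde\gamma$ slightly smaller than $\gamma$ and then $D$ large. This gives a strict sub-equilibrium $\Sigma_2$. For $\gamma=\gamma_1$, a slightly larger $\tilde\gamma$ gives a strict super-equilibrium $\Sigma_1$.

By Theorem \ref{invasion}, $\lambda_1,\hat\lambda_1>0$. Single-species comparison shows that the first component of $\Sigma_2$ is at most $U^*$, and the second component of $\Sigma_1$ is at most $V^*$. Hence $\Sigma^+\succeq\Sigma_2$ and $\Sigma_1\succeq\Sigma^-$ when the parameter $\ep$ of $\Sigma^\pm$ is small. Each of these two order intervals contains a stable positive steady state. For large $D$ they are disjoint, because $\gamma_1<\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}(ii)]
First let $n=3$. Take patch lengths $\pi,\pi/2,1$, all $\hat d_i=1/8$, $r_1=r_2=1$, and
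\[
k=(\ep^{-1},1,1),\qquad A=(1+\ep,1,\tfrac12),\qquad B=(\ep,1,\ep^{-1}).
\]
For $0<\ep<1$ we have $\bp\gg\bk\gg\hp$. The constant $r_3$ will be chosen below. Fix $\gamma\in(1/2,7/8]$, and put $\mu=1-\gamma$ and $\mu_\ep=1-\gamma/(1+\ep)$. The test function equal to $\cos(x/2)$ on $\Omega_1$ and to zero elsewhere shows that $V_\gamma$ exists. The function $w=V_\gamma/B$ satisfies
\[
-\tfrac18w''=\begin{cases}w(\mu_\ep-w)&\text{in }\Omega_1,\\ w(\mu-w)&\text{in }\Omega_2,\\ r_3w(1-2\gamma-w)&\text{in }\Omega_3,\end{cases}
\]
with $w'(0)=w'(L)=0$ and
\[
w(x_1^+)=\ep w(x_1^-),\quad w'(x_1^-)=\ep w'(x_1^+),\quad w(x_2^+)=\ep w(x_2^-),\quad w'(x_2^-)=w'(x_2^+).
\]
For $\mu>1/8$, let $w_\mu$ be the unique positive solution of
\begin{equation}\label{DN}
\tfrac18w''+w(\mu-w)=0\ \text{ in }(0,\pi/2),\qquad w(0)=w'(\pi/2)=0 .
\end{equation}
For $\mu=1/8$, the only nonnegative solution is $w_\mu=0$.

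\emph{Claim:} As $\ep\to0$,
\begin{equation}\label{Hlim}
H(\gamma)\to h(1-\gamma)-2r_3(2\gamma-1),\qquad h(\mu):=\frac1\mu\int_0^{\pi/2}(\mu-w_\mu)^2 .
\end{equation}

\noindent\emph{Proof of Claim:} Since $g_\gamma<0$ wherever $V_\gamma>1$, the maximum principle gives $V_\gamma\le1$. In particular $w\le1$ in $\Omega_2$. In $\Omega_3$, $w$ is convex and decreasing, so $w\le\ep w(x_2^-)$ there and $|w'(x_2)|\le C\ep w(x_2^-)$. Hence $w$ is bounded in $C^2(\overline\Omega_2)$, and $w'(x_1^-)=O(\ep)$. Integrating the equation over $\Omega_1$ bounds $\int_{\Omega_1}w^2$, and then bounds $w$ in $C^2(\overline\Omega_1)$. Along subsequences, $w$ therefore converges in $C^1$ on both patches. The limit on $\Omega_1$ solves the Neumann logistic problem, so it is $0$ or $\mu$. The limit on $\Omega_2$ is a translate of $0$ or $w_\mu$.

If the limit on $\Omega_1$ were $0$, then $w/\max_{\Omega_1}w$ would converge to $\cos(\sqrt{8\mu}\,x)$. This is impossible, since that function changes sign in $(0,\pi)$. If $\mu>1/8$ and the limit on $\Omega_2$ were $0$, then $w/\max_{\Omega_2}w$ would converge to $\cos(\sqrt{8\mu}\,(x_2-x))$, which changes sign in $\Omega_2$. So the limits are $\mu$ and $w_\mu$.

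In $\Omega_1$ the function $\mu_\ep-w$ does not change sign, because $w'(0)=0$. Moreover,
\[
\frac1\ep\int_{\Omega_1}w(\mu_\ep-w)=-\frac18w'(x_1^+)\to-\int_0^{\pi/2}w_\mu(\mu-w_\mu).
\]
Thus the contribution of $\Omega_1$ to $H$ tends to $-\mu^{-1}\int w_\mu(\mu-w_\mu)$. The contributions of $\Omega_2$ and $\Omega_3$ tend to $\int(\mu-w_\mu)$ and $-2r_3(2\gamma-1)$. Adding these proves the claim.

Now let $\mu=1/8+\delta$ with $\delta\downarrow0$. Bifurcation from a simple eigenvalue \cite{CR} in \eqref{DN} gives
\[
w_\mu=\delta\,\frac{\int_0^{\pi/2}\sin^2x\,dx}{\int_0^{\pi/2}\sin^3x\,dx}\,\sin x+o(\delta)=\frac{3\pi}8\,\delta\sin x+o(\delta).
\]
Hence $h(1/8+\delta)=\pi/16-\pi\delta/4+o(\delta)$. For $\gamma_1=7/8-\delta$ and $\gamma_2=7/8$, with $\delta$ small, it follows that
\[
\frac{h(1-\gamma_1)}{2\gamma_1-1}=\frac\pi{12}\Big(1-\frac43\delta+o(\delta)\Big)<\frac\pi{12}=\frac{h(1-\gamma_2)}{2\gamma_2-1}.
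\]
Choose $2r_3$ strictly between these two numbers. By \eqref{Hlim}, $H(\gamma_1)<0<H(\gamma_2)$ for small $\ep$, and Lemma \ref{fast} settles the case $n=3$.

For $n>3$, divide $\Omega_3$ into $n-2$ patches. Perturb $A$ and $B$ there so that $A$ is strictly decreasing and $B$ is strictly increasing. A small perturbation preserves the signs of $H(\gamma_1)$ and $H(\gamma_2)$, so Lemma \ref{fast} applies again.
\end{proof}

\end{document}
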